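\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Mo}{\operatorname{Mo}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\cse}[1]{\langle #1\rangle_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
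\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Semiflows via Cancellation of Equilibria]{Semiflows from
Combinatorial Vector Fields via Cancellation of Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mrozek and Wanner showed that each combinatorial vector field on a finite
simplicial complex is matched by a semiflow on the polytope with the same
Conley indices and Conley-Morse graphs. Their semiflow is glued from separate
pieces, one for each tile in a decomposition of the polytope. We give a short
proof which needs no gluing. One polynomial equation, independent of the
combinatorial vector field, already crosses all tile boundaries correctly, and
it suffices to cancel two of its equilibria inside the tile of each arrow. The
resulting discontinuous equation is well posed by a Gronwall estimate in the
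$\ell^1$-norm. The semiflow is Lipschitz on bounded time intervals, and it
exists for the whole range of the tiling parameter.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Forman's combinatorial vector fields~\cite{forman:a,forman:b} describe dynamics
on a cell complex by pairing some of its cells with adjacent cells of the next
dimension. Their relation to dynamics in continuous time can be studied in two
directions. One may start from a flow and look for a combinatorial model. For
gradient flows this was done by Gallais~\cite{gallais} and
Benedetti~\cite{benedetti}, and general flows are treated by means of
multivector fields in~\cite{mstw,thorpe:wanner}. Or one may start from a
combinatorial vector field~$\cV$ on a simplicial complex~$\cX$ and look for a
dynamical system on the polytope~$X$ of~$\cX$ which behaves like~$\cV$.

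This paper is about the second direction. Multivalued maps with the required
behavior were found in~\cite{kmw,bkmw}. Mrozek and Wanner~\cite{mw} then
obtained a semiflow. They cover~$X$ by tiles, one for each element of~$\cV$,
and single out a class of \emph{strongly admissible} semiflows by prescribing
how solutions cross and leave the tiles. Such semiflows inherit the Conley
theory of~$\cV$, and the main theorem of~\cite{mw} says that they exist. Its
proof assigns to each tile a vector field with a cube root singularity and, for
arrows, a discontinuity. It solves these equations in stages, estimates them
near the tile boundaries, establishes the continuity of exit times, and
concatenates the solutions. A further argument is needed at the corners of the
tiling, where nearby solutions visit different sequences of tiles. We know of
no other proof.

The proof below rests on two observations. First, the crossing conditions hold
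for every~$\cV$ at once if one uses the equation
\begin{equation} \label{eq:replicator}
  \dot x_v = x_v \Big( x_v - \sum_u x_u^2 \Big)
\end{equation}
in barycentric coordinates. Its only defect is a pair of equilibria inside the
tile of each arrow. These can be removed without changing the equation near any
tile boundary, so there is nothing to glue. Second, the discontinuous term
which removes them can be chosen so that, on the cone over~$X$, it never
increases the $\ell^1$-distance between two solutions. Uniqueness and
continuous dependence then follow together from Gronwall's inequality. We also
shorten the computation of the Conley index, where a straight-line homotopy
replaces the Vietoris-Begle theorem.

Several ingredients are not new. The cells of the tiling come from~\cite{kmw},
the map~$\psi$ in Section~\ref{sec:index} from~\cite{bkmw,mw}, and the tiles
and admissibility from~\cite{mw}. Our proofs of Proposition~\ref{prop:block}
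and Theorem~\ref{thm:morse} are condensed versions of those in~\cite{mw}.
Vector fields on a triangulation with one zero at each barycenter go back to
Stiefel and Whitney, see~\cite{halperin:toledo}, and~\eqref{eq:replicator} is
the replicator equation with identity payoff matrix~\cite{hofbauer:sigmund}.
Removing two zeros near a connecting orbit is the idea of Morse
cancellation~\cite[Theorem~5.4]{milnor}. For the relation between pairings of
cells and nonsingular vector fields on manifolds see~\cite{turaev,meigniez}.
One-sided Lipschitz estimates are a standard source of forward uniqueness for
discontinuous equations~\cite{filippov}. What we add is a cancellation which
works on an arbitrary complex and obeys such an estimate.

Section~\ref{sec:main} states the results and illustrates the construction.
Sections~\ref{sec:prelim} and~\ref{sec:tiles} contain the definitions. In
Section~\ref{sec:conley} we transfer Conley indices and Morse decompositions
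from~$\cV$ to the semiflow. The existence theorem is proved in
Section~\ref{sec:existence}, which can be read directly after
Section~\ref{sec:tiles}. Appendix~\ref{sec:connections} contains a supplement
on connecting orbits. No result of~\cite{kmw,bkmw,mw} is assumed.

\section{Main Results}
\label{sec:main}

Let~$\cV$ be a combinatorial vector field on a finite simplicial complex~$\cX$
with polytope~$X$. Informally, a semiflow on~$X$ is admissible if it crosses
tile boundaries from the region of a simplex into the region of one of its
faces. It is strongly admissible if, moreover, no solution remains in the tile
of an arrow forever. The following three statements are Theorems~2.1--2.3
of~\cite{mw}.

\begin{theorem}[Conley Indices of Admissible Semiflows]
\label{thm:A}
If~$\phi$ is admissible for~$\cV$, then each isolated invariant set of~$\cV$
determines an isolated invariant set of~$\phi$ with the same Conley index.
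\end{theorem}

\begin{theorem}[Global Dynamics of Strongly Admissible Semiflows]
\label{thm:B}
If~$\phi$ is strongly admissible for~$\cV$, then each Morse decomposition
of~$\cV$ determines a Morse decomposition of~$\phi$ with the same Conley-Morse
graph.
\end{theorem}

The precise versions are Theorems~\ref{thm:index} and~\ref{thm:morse}. Like the
proof in~\cite{mw}, Theorem~\ref{thm:morse} shows that the two decompositions
have the same index poset and the same Conley indices, and that each connection
of~$\phi$ comes from a connection of~$\cV$. If the edges of the Conley-Morse
graph of~$\phi$ are to represent actual connecting orbits, one also needs the
converse of the last assertion. We did not find an argument for it
in~\cite{mw}, and we supply one in Appendix~\ref{sec:connections}. Nothing else
depends on the appendix.

The main theorem refers to three design requirements of~\cite{mw}. The semiflow
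should~(D1) come from smooth differential equations as far as possible,
(D2)~have solutions for all positive, though possibly not all negative, times,
and~(D3) permit solutions to merge in finite time with a jump in velocity.

\begin{theorem}[An Explicit Strongly Admissible Semiflow]
\label{thm:C}
For every~$\cV$, equation~\eqref{eq:ode} below generates a continuous, strongly
admissible semiflow on~$X$ which meets (D1)--(D3).
\end{theorem}

The precise version is Theorem~\ref{thm:existence}. It holds for every tiling
parameter $\epsilon < 1/(1+\dim\cX)$, whereas~\cite{mw} assumes
$\epsilon < 1/(6d)$, with~$d$ the number of vertices.

The construction can be seen on the tree with edges $AD$, $BD$, $DF$, arrows
$A \to AD$, $B \to BD$, $D \to DF$, and critical vertex~$F$.
Equation~\eqref{eq:replicator} has equilibria at the vertices and at the
midpoints of the edges. The arrow $D \to DF$ contributes a cutoff
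function~$\chi \ge 0$ which equals one between~$D$ and the midpoint of~$DF$. In
the coordinates $s = x_F$ on~$DF$ and $a = x_A > 0$ on~$AD$ near~$D$, our
equation reads
\[
  \dot s = (1-s)\big( s(2s-1) + \chi \big) , \qquad
  \dot a = (1-a)\big( a(2a-1) - \chi \big) ,
\]
and~$BD$ is treated like~$AD$. Solutions on~$AD$ and~$BD$ therefore reach~$D$
in finite time. There they merge and move on towards~$F$, since $\dot s > 0$
for $0 \le s < 1$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Simplicial Complexes}
Let~$\cX$ be a finite abstract simplicial complex with~$d$ vertices. We index
the coordinates of~$\R^d$ by the vertices, denote the unit vectors by~$e_v$,
and write $\|x\| = \sum_v |x_v|$ and $\supp x = \{ v \mid x_v \neq 0 \}$. The
polytope of a subcomplex~$\cA$ is
\[
  |\cA| = \{ x \in [0,\infty)^d \mid \|x\| = 1, \ \supp x \in \cA \} ,
\]
and $X = |\cX|$. Barycentric coordinates identify any other geometric
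realization of~$\cX$ with this one. The barycenter of a simplex~$\sigma$ is
denoted by~$b_\sigma$. For $\cS \subset \cX$, the set of all faces of simplices
in~$\cS$ is~$\Cl\cS$, and the \emph{mouth} of~$\cS$ is
$\Mo\cS = \Cl\cS \setminus \cS$.

\subsection{Semiflows}
A \emph{semiflow} is a continuous map $\phi : [0,\infty) \times X \to X$ with
$\phi(0,x) = x$ and $\phi(s,\phi(t,x)) = \phi(s+t,x)$. A \emph{solution} is a
map~$\gamma$ from an interval to~$X$ such that
$\gamma(t+s) = \phi(s,\gamma(t))$ whenever both sides are defined. It passes
\emph{through}~$\gamma(0)$, and it is \emph{full} if its domain is~$\R$. The
union of the images of all full solutions in a set~$B$ is~$\Inv B$, and~$B$ is
\emph{invariant} if $B = \Inv B$. As~$X$ is compact, the $\alpha$- and
$\omega$-limit sets of a solution are nonempty, compact, and invariant whenever
they are defined. An \emph{isolated invariant set} is a set of the
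form~$\Inv B$, where~$B$ is closed and $\Inv B \subset \inte B$.

Let $B \subset X$ be closed and $x \in \bd B$. Consider all solutions
$\gamma : [t_-,t_+] \to X$ through~$x$ with $t_- \le 0 < t_+$, at sufficiently
small times $t \neq 0$. The point~$x$ is a \emph{strict ingress point} if each
of them lies outside~$B$ for $t<0$ and in~$\inte B$ for $t>0$. It is a
\emph{strict egress point} if this holds with the signs of~$t$ reversed, and a
\emph{bounce-off point} if each lies outside~$B$ for both signs. Points of the
last two kinds form the \emph{exit set}~$B^-$. If every boundary point is of
one of the three kinds and~$B^-$ is closed, then~$B$ is an \emph{isolating
block}. In that case~$\Inv B$ is an isolated invariant set. Its homotopy
\emph{Conley index} is the pointed homotopy type of~$B/B^-$, and its
homological Conley index is the reduced homology of this space,
see~\cite{conley,rybakowski}.

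Let $\{M_p\}_{p \in \bbP}$ be disjoint isolated invariant sets indexed by a
finite poset. A \emph{connection} from~$M_p$ to~$M_q$ is a full solution with
$\alpha$-limit set in~$M_p$ and $\omega$-limit set in~$M_q$. The family is a
\emph{Morse decomposition} if every full solution either lies in one~$M_p$ or
is a connection from~$M_p$ to~$M_q$ with $p>q$. Its \emph{Conley-Morse graph}
is the partial order on~$\bbP$ generated by the connections, with each~$p$
labeled by the Conley index of~$M_p$.

\subsection{Combinatorial Vector Fields}
A \emph{combinatorial vector field}~$\cV$ is a partition of~$\cX$ into sets
$\omega = \{\omega^-,\omega^+\}$ of two types. Either $\omega^- = \omega^+$,
and this simplex is \emph{critical}. Or~$\omega^-$ is a facet of~$\omega^+$,
and~$\omega$ is an \emph{arrow} with \emph{tail}~$\omega^-$ and
\emph{head}~$\omega^+$. In both cases~$\Mo\omega$ is a subcomplex. For
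$\sigma \in \omega \in \cV$ let
\[
  \Pi_\cV(\sigma) =
  \begin{cases}
    \Cl\omega    & \text{if $\sigma$ is critical,} \\
    \{\omega^+\} & \text{if $\sigma$ is a tail,} \\
    \Mo\omega    & \text{if $\sigma$ is a head.}
  \end{cases}
\]
A \emph{solution} of~$\cV$ is a sequence with
$\rho_{k+1} \in \Pi_\cV(\rho_k)$, and it is \emph{full} if it is indexed
by~$\Z$. A set $\cS \subset \cX$ is an \emph{isolated invariant set} if each of
its simplices lies on a full solution in~$\cS$, if~$\Mo\cS$ is a subcomplex,
and if no solution has $\rho_{-1},\rho_1 \in \cS$ and $\rho_0 \in \Mo\cS$. Its
\emph{Conley index} is $H_*(\Cl\cS,\Mo\cS)$. A \emph{connection} from~$\cM_p$
to~$\cM_q$ is a full solution with $\rho_{-k} \in \cM_p$ and
$\rho_k \in \cM_q$ for all large~$k$. With these notions, Morse decompositions
$\{\cM_p\}_{p \in \bbP}$ of~$\cV$ and their Conley-Morse graphs are defined as
for semiflows, the sets~$\cM_p$ being nonempty.

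\section{Flow Tiles and Admissible Semiflows}
\label{sec:tiles}

From now on we fix~$\cV$ and a number~$\epsilon$ with
\begin{equation} \label{eq:eps}
  0 < \epsilon < \frac{1}{1+\dim\cX} .
\end{equation}
For $x \in X$ put $\smin(x) = \{ v \mid x_v > \epsilon \}$ and
$\smax(x) = \{ v \mid x_v \ge \epsilon \}$. These sets are nonempty
by~\eqref{eq:eps} and contained in~$\supp x$, so they are simplices. For
$\sigma \in \cX$ define
\begin{align*}
  \cse{\sigma} &= \{ x \in X \mid \smin(x) = \sigma = \smax(x) \} , \\
  D_\sigma &= \{ x \in X \mid \smin(x) \subset \sigma \subset \smax(x) \} .
\end{align*}
The \emph{$\epsilon$-cell}~$\cse{\sigma}$ is open in~$X$ and meets no~$D_\tau$
with $\tau \neq \sigma$. Its closure is the closed set~$D_\sigma$, because the
segment from any $x \in D_\sigma$ to~$b_\sigma$ lies in~$\cse{\sigma}$ except
possibly for~$x$. We write $N(\cS) = \bigcup_{\sigma \in \cS} D_\sigma$.
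Directly from the definition,
\begin{equation} \label{eq:N}
  N(\cA) = \{ x \in X \mid \smin(x) \in \cA \}
  \quad\text{for every subcomplex } \cA .
\end{equation}

The \emph{flow tile} of $\omega \in \cV$ is $C_\omega = N(\omega)$. The tiles
cover~$X$. Let~$W$ be the closed set of points which belong to at least two of
them, and let
\[
  U_\omega = \{ x \in \R^d \mid x_v > \epsilon \text{ for } v \in \omega^-,
  \ x_v < \epsilon \text{ for } v \notin \omega^+ \} .
\]
Since~$\omega$ consists of all simplices between~$\omega^-$ and~$\omega^+$,
every $x \in X$ satisfies
\begin{equation} \label{eq:U}
  x \in U_\omega
  \quad\Longleftrightarrow\quad \smin(x), \smax(x) \in \omega
  \quad\Longleftrightarrow\quad x \in C_\omega \setminus W .
\end{equation}
Thus the relatively open sets $X \cap U_\omega$ partition $X \setminus W$.

\begin{definition}[Admissibility, after \cite{mw}]
\label{def:admissible}
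A semiflow on~$X$ is \emph{admissible} if each solution
$\gamma : [t_-,t_+] \to X$, $t_- \le 0 < t_+$, through a point $x \in W$ lies
in~$\cse{\smax(x)}$ for small $t<0$ and in~$\cse{\smin(x)}$ for small $t>0$. It
is \emph{strongly admissible} if, furthermore, no solution defined
on~$[0,\infty)$ or on~$(-\infty,0]$ is contained in the tile of an arrow.
\end{definition}

\section{Conley Indices and Morse Decompositions}
\label{sec:conley}

\subsection{Isolating Blocks}
We first check that a combinatorial isolated invariant set corresponds to a
union of tiles. This is part of~\cite[Proposition~3.7]{kmw}.

\begin{lemma}[Arrows Are Not Split]
\label{lem:union}
Every isolated invariant set~$\cS$ of~$\cV$ is a union of elements of~$\cV$.
\end{lemma}
\begin{proof}
Let~$\omega$ be an arrow. If $\omega^- \in \cS$, then its only
successor~$\omega^+$ is in~$\cS$. Suppose that $\omega^+ \in \cS$ and
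$\omega^- \notin \cS$, and let $\sigma \in \cS$ be a predecessor of~$\omega^+$.
Then~$\sigma$ is not a tail, and it has~$\omega^+$ as a proper face.
So~$\omega^-$ has codimension at least two in~$\sigma$, and
$\sigma,\omega^-,\omega^+$ is a solution of the forbidden kind.
\end{proof}

\begin{proposition}[Blocks from Tiles]
\label{prop:block}
Let~$\phi$ be admissible, and let~$\cS$ be a union of elements of~$\cV$ whose
mouth is a subcomplex. Then $B = N(\cS)$ is an isolating block, and
\begin{equation} \label{eq:exit}
  B^- = \{ x \in B \mid \smin(x) \notin \cS \} = B \cap N(\Mo\cS) .
\end{equation}
\end{proposition}
\begin{proof}
The cell~$\cse{\sigma}$ lies in~$\inte B$ if $\sigma \in \cS$, and it
misses~$B$ otherwise. A point $x \in \bd B$ belongs to~$B$ and to some~$D_\tau$
with $\tau \notin \cS$, hence to~$W$. If $\smax(x) \in \cS$, then~$\tau$ and
its face~$\smin(x)$ are in~$\Mo\cS$. So at most one of~$\smin(x)$
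and~$\smax(x)$ is in~$\cS$. By admissibility, $x$ is a strict ingress point if
$\smin(x) \in \cS$, a strict egress point if $\smax(x) \in \cS$, and a
bounce-off point otherwise. Any $x \in B$ with $\smin(x) \notin \cS$ is a
boundary point, as it lies in the closure of~$\cse{\smin(x)}$. This proves the
first equality in~\eqref{eq:exit}. The second follows from~\eqref{eq:N} and
shows that~$B^-$ is closed.
\end{proof}

\subsection{Equality of the Conley Indices}
\label{sec:index}
Define a continuous map $\psi : X \to X$ with $\supp\psi(x) = \smin(x)$ by
\[
  \psi(x)_v = \frac{\max\{x_v - \epsilon,0\}}{\sum_u \max\{x_u - \epsilon,0\}} .
\]

\begin{theorem}[Transfer of the Conley Index]
\label{thm:index}
Let~$\phi$ be admissible and let~$\cS$ be an isolated invariant set of~$\cV$.
Then $B = N(\cS)$ is an isolating block, the pointed spaces~$B/B^-$ and
$|\Cl\cS|/|\Mo\cS|$ are homotopy equivalent, and
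$H_*(B,B^-) \cong H_*(\Cl\cS,\Mo\cS)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:union} and Proposition~\ref{prop:block} show that~$B$ is a
block. By~\eqref{eq:exit} and $N(\Cl\cS) = B \cup N(\Mo\cS)$, inclusion induces
a continuous bijection $B/B^- \to N(\Cl\cS)/N(\Mo\cS)$ of compact Hausdorff
spaces, that is, a homeomorphism.

For $0 \le s \le 1$ let $h_s(x) = (1-s)x + s\psi(x)$. Then
$\supp h_s(x) \subset \supp x$ and $\smin(h_s(x)) \subset \smin(x)$. For each
subcomplex~$\cA$, the homotopy~$h_s$ therefore preserves both of the sets
$|\cA| \subset N(\cA)$, and $h_1 = \psi$ maps the second into the first. Hence
the inclusion of $(|\Cl\cS|,|\Mo\cS|)$ into $(N(\Cl\cS),N(\Mo\cS))$ is a
homotopy equivalence of pairs with inverse~$\psi$, and the quotients are
homotopy equivalent. Finally, $B$ and~$B^-$ are finite unions of convex
polytopes, so $H_*(B,B^-)$ is the reduced homology of~$B/B^-$.
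\end{proof}

\subsection{Morse Decompositions}
The remaining step is to read off a solution of~$\cV$ from the tiles which a
solution of~$\phi$ visits.

\begin{theorem}[Transfer of Morse Decompositions]
\label{thm:morse}
Let~$\phi$ be strongly admissible and let $\{\cM_p\}_{p \in \bbP}$ be a Morse
decomposition of~$\cV$. Then the sets $M_p = \Inv N(\cM_p)$ form a Morse
decomposition of~$\phi$ over the same poset and with the same Conley indices.
If~$\phi$ has a connection from~$M_p$ to~$M_q$, then~$\cV$ has one from~$\cM_p$
to~$\cM_q$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:index}, each~$M_p$ is an isolated invariant set with the
index of~$\cM_p$. A point $x \in M_p$ is not in the exit set of~$N(\cM_p)$, so
$\smin(x) \in \cM_p$. The sets~$M_p$ are therefore disjoint.

Let~$\gamma$ be a full solution. The set~$\gamma^{-1}(W)$ is closed, and it is
discrete by admissibility. It divides~$\R$ into consecutive open intervals, and
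on the $k$th of them~$\gamma$ stays in one set~$U_{\omega_k}$. At the point
$x \in W$ between two intervals we have $\smax(x) \in \omega_k$ and
$\smin(x) \in \omega_{k+1}$, and $\omega_k \neq \omega_{k+1}$ by~\eqref{eq:U}.
Thus $\smin(x) \in \Mo\omega_k \subset \Pi_\cV(\omega_k^+)$, and the
sequence~$(\omega_k^+)$ becomes a solution of~$\cV$ once tails are inserted
where needed. If there is a first or a last interval, then its simplex is
critical by strong admissibility, and we repeat it indefinitely. This gives a
full solution~$\rho$ of~$\cV$.

If~$\rho$ lies in~$\cM_p$, then~$\gamma$ lies in~$N(\cM_p)$ by
Lemma~\ref{lem:union}, hence in~$M_p$. Otherwise~$\rho$ connects some~$\cM_p$
to some~$\cM_q$ with $p>q$. Then $\gamma(-t) \in N(\cM_p)$ and
$\gamma(t) \in N(\cM_q)$ for all large~$t$. The limit sets of~$\gamma$ are
invariant, so they lie in~$M_p$ and~$M_q$, respectively. Since limit sets are
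nonempty, the last assertion follows as well.
\end{proof}

\section{Construction of a Strongly Admissible Semiflow}
\label{sec:existence}

In this section a dot denotes the right derivative, and an \emph{integral
curve} of a vector field is a continuous curve whose right derivative equals
the field at all times. Recall that a continuous real function with
$\dot u \le 0$ everywhere is nonincreasing. Consequently, $\dot u \le Lu$
implies $u(t) \le e^{Lt}u(0)$, and a continuous curve with bounded right
derivative is Lipschitz.

\subsection{The Differential Equation}
For an arrow~$\omega$, let~$w_\omega$ be the vertex in
$\omega^+ \setminus \omega^-$, and let~$I_\omega$ be the segment
from~$b_{\omega^-}$ to~$b_{\omega^+}$. We need a smooth function
$\chi_\omega : \R^d \to [0,1]$ which equals one on~$I_\omega$ and vanishes near
every point outside~$U_\omega$. For instance, take
\[
  \chi_\omega(x) = \prod_{v \in \omega^-} \beta(x_v - \epsilon)
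  \prod_{v \notin \omega^+} \beta(\epsilon - x_v) ,
\]
where $\beta : \R \to [0,1]$ is smooth, zero on $(-\infty,\delta/2]$, and one
on $[\delta,\infty)$, with
$\delta = \min\{\epsilon, 1/(1+\dim\cX) - \epsilon\}$. Define
\[
  g^\omega(x) =
  \begin{cases}
    e_{w_\omega} & \text{if } \supp x \subset \omega^+ , \\[0.5ex]
    -\sum_{v \in \supp x \setminus \omega^+} e_v & \text{otherwise.}
  \end{cases}
\]
This field first drives the coordinates outside~$\omega^+$ to zero and only
then pushes towards~$w_\omega$. Pushing earlier could lead out of~$X$. With
$x^2 = (x_v^2)_v$, our equation on~$X$ is
\begin{equation} \label{eq:ode}
  \dot x = f(x) - \Big( \sum_v f_v(x) \Big) x ,
  \qquad
  f(x) = x^2 + \sum_{\text{arrows } \omega} \chi_\omega(x) \, g^\omega(x) .
\end{equation}
Near any given point of~$X$, all but at most one of the functions~$\chi_\omega$
vanish identically, by~\eqref{eq:U}. Where all of them vanish, \eqref{eq:ode}
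reduces to~\eqref{eq:replicator}.

\subsection{Generation of the Semiflow}
The second term on the right of the differential equation only keeps the sum of
the coordinates equal to one. We drop it, solve the equation on the cone
over~$X$, and normalize afterwards.

\begin{proposition}[Well-Posedness]
\label{prop:semiflow}
There is a semiflow~$\phi$ on~$X$ whose solutions are integral curves
of~\eqref{eq:ode}. It is Lipschitz on $[0,T] \times X$ for every $T>0$.
\end{proposition}
\begin{proof}
On the cone $Y = \{ rx \mid r>0, \ x \in X \}$ consider
\[
  F(y) = \|y\| \, f(y/\|y\|) = Q(y) + \sum_\omega c_\omega(y) \, g^\omega(y) ,
\]
where $Q(y) = y^2/\ell(y)$, $c_\omega(y) = \ell(y)\chi_\omega(y/\ell(y))$, and
$\ell(y) = \sum_v y_v$. The maps~$Q$ and~$c_\omega$ are smooth on the
half-space $\ell > 0$ and homogeneous of degree one. Their derivatives are
therefore bounded on the convex set $[0,\infty)^d \setminus \{0\}$, so these
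maps are Lipschitz on~$Y$. Also, $\|F(y)\| \le M\|y\|$ for some constant~$M$.

\smallskip\noindent
\emph{(i) The distance between two integral curves.}
Let~$y$ and~$z$ be integral curves of~$F$ in~$Y$. At any fixed time, the right
derivative of $\|y-z\|$ is $s \cdot (F(y)-F(z))$, where $s_v = \sgn(y_v - z_v)$
if $y_v \neq z_v$, and $s_v = \sgn(\dot y_v - \dot z_v)$ otherwise. We claim
that every arrow satisfies
\begin{equation} \label{eq:key}
  s \cdot \big( g^\omega(y) - g^\omega(z) \big) \le 0 .
\end{equation}
The vertices of~$\omega^-$ contribute nothing to this scalar product. For
$v \notin \omega^+$ we have $g^\omega_v(y) = -\sgn y_v$, so~$v$ contributes~$-1$
if exactly one of $y_v,z_v$ is zero, and nothing otherwise. The
vertex~$w_\omega$ contributes at most~$1$, and it contributes only if exactly
one of the two supports is contained in~$\omega^+$. But then some
$v \notin \omega^+$ contributes~$-1$. This proves~\eqref{eq:key}. Now write
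\begin{align*}
  F(y) - F(z) = {} & Q(y) - Q(z)
    + \sum_\omega \big( c_\omega(y) - c_\omega(z) \big) g^\omega(z) \\
  & + \sum_\omega c_\omega(y) \big( g^\omega(y) - g^\omega(z) \big) .
\end{align*}
The terms in the first line have total norm at most $L\|y-z\|$ for some
constant~$L$. Since $c_\omega \ge 0$, inequality~\eqref{eq:key} gives
$s \cdot (F(y)-F(z)) \le L\|y-z\|$, and hence
\begin{equation} \label{eq:gronwall}
  \|y(t) - z(t)\| \le e^{Lt} \, \|y(0) - z(0)\| \quad\text{for } t \ge 0 .
\end{equation}
In particular, integral curves are unique in forward time.

\smallskip\noindent
\emph{(ii) Existence of integral curves.}
Given $\xi \in Y$, solve the smooth problem
\[
  \dot y = Q(y) + \sum_\omega c_\omega(y) \, g^\omega(\xi) , \qquad y(0) = \xi ,
\]
for small $t \ge 0$. Near~$\xi$ at most one arrow~$\omega$ contributes to the
sum. Positive coordinates of~$\xi$ stay positive. A coordinate with $\xi_v = 0$
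satisfies $\dot y_v = y_v^2/\ell(y)$ and stays zero, unless $v = w_\omega$ and
$\supp\xi \subset \omega^+$. In that case $\dot y_v \ge 0$, and the support
stays inside~$\omega^+$. Either way, $y(t) \in Y$ and
$g^\omega(y(t)) = g^\omega(\xi)$, so~$y$ is an integral curve of~$F$.

Along any integral curve starting at~$\xi$ we have
$e^{-Mt}\|\xi\| \le \|y(t)\| \le e^{Mt}\|\xi\|$. On a bounded interval~$[0,T)$
the curve is thus Lipschitz and bounded away from zero. Since $Y \cup \{0\}$ is
closed, it has a limit in~$Y$, from which it can be continued. So there is a
unique integral curve $\Phi(\cdot,\xi) : [0,\infty) \to Y$ starting at~$\xi$.

\smallskip\noindent
\emph{(iii) Normalization.}
Uniqueness gives $\Phi(t',\Phi(t,\xi)) = \Phi(t'+t,\xi)$, and
$\Phi(t,r\xi) = r\Phi(t,\xi)$ for $r>0$. Hence
$\phi(t,x) = \Phi(t,x)/\|\Phi(t,x)\|$ has the semigroup property on~$X$. It is
Lipschitz on $[0,T] \times X$ by~\eqref{eq:gronwall} and the bounds in~(ii),
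and the quotient rule yields~\eqref{eq:ode}.
\end{proof}

\subsection{Strong Admissibility}
We can now prove the main theorem.

\begin{theorem}[Existence of a Strongly Admissible Semiflow]
\label{thm:existence}
Let~$\cV$ be a combinatorial vector field on a finite simplicial complex~$\cX$,
and let $0 < \epsilon < 1/(1+\dim\cX)$. Then the semiflow~$\phi$ of
Proposition~\ref{prop:semiflow} is strongly admissible for~$\cV$.
\end{theorem}
\begin{proof}
Near a point $x \in W$ all~$\chi_\omega$ vanish, so solutions
obey~\eqref{eq:replicator}. The Cauchy-Schwarz inequality gives
$\sum_u x_u^2 \ge 1/(1+\dim\cX) > \epsilon$. Along any solution through~$x$ and
for small~$|t|$, the coordinates with $x_v = \epsilon$ are therefore strictly
decreasing, and the others stay on their side of~$\epsilon$. This is
admissibility.

Suppose that a solution on a half-line is contained in the tile of an
arrow~$\omega$. Its limit set is a nonempty compact invariant set
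$K \subset C_\omega$. If~$K$ contained a point $x \in W$, then by admissibility
it would meet both~$\cse{\smax(x)}$ and~$\cse{\smin(x)}$. Both simplices would
belong to~$\omega$, contrary to~\eqref{eq:U}. Hence $K \subset U_\omega$, and
$f = x^2 + \chi_\omega g^\omega$ on~$K$. For $u \in \omega^-$ and any
vertex~$v$, the ratio $r = x_v/x_u$ is continuous on~$K$, and along solutions
in~$K$ it satisfies
\[
  x_u \, \dot r = x_v (x_v - x_u) + \chi_\omega(x) \, g^\omega_v(x) .
\]
We examine a point of~$K$ where~$r$ is maximal, for three choices of~$v$.
\begin{itemize}
\item[(i)] Let $v \notin \omega^+$. Then $x_v < \epsilon < x_u$ and
$g^\omega_v \le 0$, so $\dot r < 0$ wherever $r>0$. A positive maximum would be
exceeded slightly earlier on a full solution in~$K$. Thus $x_v = 0$ on~$K$ for
all such~$v$, and $g^\omega = e_{w_\omega}$ on~$K$.
\item[(ii)] Let $v \in \omega^-$. Then $\dot r > 0$ wherever $r>1$, so the
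maximum is at most one. As~$u$ and~$v$ can be interchanged, the coordinates
indexed by~$\omega^-$ are all equal at each point of~$K$.
\item[(iii)] Let $v = w_\omega$. If $x_v > x_u$, then $\dot r > 0$. If
$x_v \le x_u$, then $x \in I_\omega$ by~(i) and~(ii), so
$x_u \dot r \ge 1 - x_u x_v > 0$. Hence $\dot r > 0$ on all of~$K$.
\end{itemize}
The last conclusion is impossible at a maximum point, and the theorem follows.
\end{proof}

To complete Theorem~\ref{thm:C} we check the design requirements. The
right-hand side of~\eqref{eq:ode} is smooth on every open simplex, and it is
polynomial near~$W$ and on all critical tiles. During one visit to an arrow
tile, a coordinate outside~$\omega^+$ which has reached zero stays zero,
so~$g^\omega$ changes its value at most~$d$ times. Since the times spent in~$W$
form a closed discrete set, solutions are piecewise smooth. This is~(D1).
Requirement~(D2) is contained in Proposition~\ref{prop:semiflow}. As for~(D3),
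points near~$b_{\omega^-}$ reach the simplex~$\omega^+$ in finite time, where
their velocity jumps, and~$b_{\omega^-}$ itself moves into~$\omega^+$ with the
nonzero velocity $e_{w_\omega} - b_{\omega^-}$.

The equilibria of~\eqref{eq:replicator} are the barycenters, so those of~$\phi$
are exactly the barycenters of the critical simplices~$\sigma$. In each coface
of~$\sigma$, the linearization at~$b_\sigma$ has the eigenvalue
$1/(1+\dim\sigma)$ along~$\sigma$, and all other eigenvalues equal
$-1/(1+\dim\sigma)$. The equilibrium is thus hyperbolic of index~$\dim\sigma$.

\appendix
\section{Realization of Combinatorial Connections}
\label{sec:connections}

This appendix proves the supplement announced after Theorem~\ref{thm:B}.

\begin{proposition}[Every Connection Is Realized]
\label{prop:connections}
In the setting of Theorem~\ref{thm:morse}, if~$\cV$ has a connection
from~$\cM_p$ to~$\cM_q$, then~$\phi$ has one from~$M_p$ to~$M_q$.
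\end{proposition}

We carry essential maps from tile to tile. The method is in the spirit of
covering relations~\cite{zgliczynski:gidea} and of the transfer maps
in~\cite{msw}. Besides the no-retraction theorem, it uses two classical facts
about a continuous map from a closed subset of a compact metric space to a
sphere~\cite[Chapter~VI]{hurewicz:wallman}. Such a map always extends to a
neighborhood, and it extends to the whole space if it is homotopic to a
constant.

Each tile~$C_\omega$ is an isolating block by Proposition~\ref{prop:block}. Its
exit time
$T_\omega(x) = \sup\{ t \mid \phi([0,t],x) \subset C_\omega \} \in [0,\infty]$
is upper semicontinuous because~$C_\omega$ is closed, and lower semicontinuous
because~$C_\omega^-$ is closed. For an arrow it is finite, so the exit map
$P_\omega(x) = \phi(T_\omega(x),x)$ retracts~$C_\omega$ onto
$C_\omega \cap N(\Mo\omega)$.

Put $\partial\sigma = |\Mo\{\sigma\}|$ and
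$E_\sigma = \{ x \in D_\sigma \mid \smin(x) \neq \sigma \}$. Then~$E_\sigma$ is
closed and $\psi(E_\sigma) \subset \partial\sigma$. A compact set $K \subset X$
\emph{spans}~$\sigma$ if no continuous map
$r : K \cap D_\sigma \to \partial\sigma$ agrees with~$\psi$ on
$K \cap E_\sigma$. For a vertex this just means
$K \cap D_\sigma \neq \emptyset$. A spanning set is nonempty, its compact
supersets also span, and~$K$ spans~$\sigma$ if and only if $K \cup E_\sigma$
does.

\begin{lemma}[Properties of Spanning Sets]
\label{lem:span}
\leavevmode
\begin{itemize}
\item[(a)] The set~$D_\sigma$ spans~$\sigma$.
\item[(b)] The intersection of a decreasing sequence of sets which
span~$\sigma$ spans~$\sigma$.
\item[(c)] A set which spans~$\sigma$ spans all faces of~$\sigma$.
\item[(d)] If~$\omega$ is an arrow and $K \subset D_{\omega^-}$
spans~$\omega^-$, then~$P_\omega(K)$ spans all simplices of~$\Mo\omega$.
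\end{itemize}
\end{lemma}
\begin{proof}
(a) The map
$j(z) = \epsilon\sum_{v \in \sigma} e_v + (1 - \epsilon(1+\dim\sigma))z$ sends
the closed simplex~$\sigma$ into~$D_\sigma$ and~$\partial\sigma$
into~$E_\sigma$, and $\psi \circ j$ is the identity. So $r \circ j$ would
retract the simplex onto its boundary.

(b) A map~$r$ for the intersection extends by~$\psi$ to~$E_\sigma$, and then to
a neighborhood in~$D_\sigma$. This neighborhood contains the part in~$D_\sigma$
of some member of the sequence.

For the other two parts we use the following observation. Let~$\tau$ be a
maximal simplex of a subcomplex~$\cA$, and suppose that a compact set
$K' \subset N(\cA)$ does not span~$\tau$. Pasting~$r$ on $K' \cap D_\tau$
with~$\psi$ on $K' \cap N(\cA \setminus \{\tau\})$ gives a continuous map
$\psi' : K' \to |\cA \setminus \{\tau\}|$, which is linearly homotopic
to~$\psi$ in~$|\cA|$.

(c) Suppose that~$K$ does not span a facet~$\tau$ of~$\sigma$. Take
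$\cA = \Mo\{\sigma\}$ and $K' = K \cap E_\sigma$. Since
$|\cA \setminus \{\tau\}|$ is contractible, $\psi : K' \to \partial\sigma$ is
homotopic to a constant and extends to $K \cap D_\sigma$. So~$K$ does not
span~$\sigma$.

(d) By~(c) it suffices to treat the facets $\tau = \omega^+ \setminus \{u\}$
with $u \in \omega^-$. Suppose that $K' = P_\omega(K)$ does not span~$\tau$,
and take $\cA = \Mo\omega$. The simplicial map~$\pi$ which sends the vertex in
$\omega^+ \setminus \omega^-$ to~$u$ and fixes all other vertices retracts
$|\cA \setminus \{\tau\}|$ onto~$\partial\omega^-$. As~$P_\omega$
fixes~$E_{\omega^-}$ pointwise, the map $\pi \circ \psi' \circ P_\omega$ shows
that~$K$ does not span~$\omega^-$.
\end{proof}

\begin{lemma}[Spanning Persists for Long Times]
\label{lem:long}
Let~$\sigma$ be a critical simplex or a tail on a periodic solution in an
isolated invariant set~$\cS$, and let $K \subset D_\sigma$ span~$\sigma$. Then
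for every $T>0$ the simplex~$\sigma$ is spanned by
\[
  K_T = \cl\{ \phi(t,x) \mid x \in K, \ t \ge T, \
  \phi([0,t],x) \subset N(\cS) \} .
\]
\end{lemma}
\begin{proof}
If~$\sigma$ is critical, then $x \mapsto \phi(\min\{T,T_{\{\sigma\}}(x)\},x)$
maps~$K$ into $(K_T \cap D_\sigma) \cup E_\sigma$ and fixes $K \cap E_\sigma$
pointwise. So $K_T \cup E_\sigma$ spans~$\sigma$, and so does~$K_T$.

Let~$\sigma$ be a tail. When a solution of~$\cV$ passes from one
element~$\omega$ of~$\cV$ to another, $\dim\omega^- + \dim\omega^+$ does not
increase, and it stays constant only on a step from a head to a facet which is
a tail. The periodic solution therefore runs through arrows~$\omega_j$,
$j \in \Z$, whose tails~$\tau_j$ have equal dimension, with $\tau_0 = \sigma$
and $\tau_{j+1} \neq \tau_j$. Call $x_{-n},\ldots,x_0$ a \emph{chain} if
$x_j \in D_{\tau_j}$ and $x_{j+1} = P_{\omega_j}(x_j)$, and call
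$\sum_{j<0} T_{\omega_j}(x_j)$ its duration. The end points~$x_0$ of such
chains of duration at most~$T$ form a decreasing sequence of compact
sets~$Z_n$. If~$n$ is a multiple of the period of~$(\omega_j)$, then by
Lemma~\ref{lem:span}(d) the end points of the chains with $x_{-n} \in K$
span~$\sigma$. They lie in $K_T \cup Z_n$. By Lemma~\ref{lem:span}(b), it
remains to show that $\bigcap_n Z_n \subset E_\sigma$.

By compactness, each $x_0 \in \bigcap_n Z_n$ ends an infinite chain
$(x_j)_{j \le 0}$ of duration at most~$T$. If
$x_{j+1} \notin E_{\tau_{j+1}}$, then $x_{j+1} \notin D_{\tau_j}$, so
$x_j \neq x_{j+1}$, and hence $x_j \notin E_{\tau_j}$. If
$x_0 \notin E_\sigma$, all exit times are therefore positive, and the numbers
$t_j = \sum_{i<j} T_{\omega_i}(x_i) > 0$ tend to zero as $j \to -\infty$. All
points~$x_j$ lie in~$W$. A subsequential limit $y \in W$ of~$x_i$ as
$i \to -\infty$ satisfies $\phi(t_j,y) = x_j \in W$ for all~$j$. This
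contradicts admissibility at~$y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connections}]
Let~$\rho$ be the given connection. As~$\cX$ is finite and heads are followed
by simplices of lower dimension, there are $k<l$ such that~$\rho_k$
and~$\rho_l$ are not heads and lie on periodic solutions in~$\cM_p$
and~$\cM_q$, respectively. Apply Lemma~\ref{lem:long} to $\cS = \cM_p$ and
$K = D_{\rho_k}$. By Lemma~\ref{lem:span}(b), the set $A = \bigcap_T K_T$
spans~$\rho_k$. Each of its points is a limit of end points of arbitrarily long
solution segments in~$N(\cM_p)$. By a diagonal argument, it is the end point of
a solution $(-\infty,0] \to N(\cM_p)$.

Let $O = \phi([0,\infty) \times A)$. By Lemma~\ref{lem:span}(c),(d) and
induction, each~$\rho_j$ with $j \ge k$ is spanned by a compact subset of~$O$,
except possibly for heads which directly follow their tails. So some compact
set $K' \subset O \cap D_{\rho_l}$ spans~$\rho_l$. By Lemma~\ref{lem:long}, the
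nested compact sets $\{ x \in K' \mid \phi([0,T],x) \subset N(\cM_q) \}$ are
nonempty for all~$T$. A point in their intersection lies on a full solution
with $\alpha$-limit set in~$N(\cM_p)$ and $\omega$-limit set in~$N(\cM_q)$.
This is a connection from~$M_p$ to~$M_q$.
\end{proof}

\end{document}
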